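\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LSym}{LSym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}

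\title[The Nygaard filtration of a foliation]{The Nygaard filtration of a foliation and Bott vanishing in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a foliation of codimension $d$, regular or transversally smooth derived, on a smooth variety over a perfect field of characteristic $p$. We attach to it a multiplicative filtration of integral crystalline cohomology, and show that the $i$-th Chern class of a perfect crystal along the leaves lies in its $i$-th step. It follows that polynomials of weight $q>d$ in these classes are divisible by $p^{q-d}$, and that singular foliations have residues modulo $p^{q-d}$. No lifting, no $p$-closedness and no condition on $p$ is needed. The exponent is optimal, and the analogous statement in Chow groups is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

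For a holomorphic foliation of codimension $d$, every polynomial of weight $q>d$ in the Chern classes of the normal bundle vanishes \cite{bott}. If the foliation is singular, these classes localize at the singular set \cite{babo}. This paper determines the form that the two statements take in integral crystalline cohomology.

We start from the work of To\"en \cite{toen} (see also \cite[Ch.~7]{tv}). He attaches to a derived foliation $\F$ a filtration of de Rham cohomology. His main theorem \cite[Thm.~4.2.1]{toen} lifts the Chern classes of a perfect crystal along $\F$ to this filtration, so that they vanish in foliated cohomology. On a smooth variety $X$ over a perfect field $k$ of characteristic $p$, this gives Bott vanishing modulo $p$. He obtains vanishing and residues in crystalline cohomology when $p>2$ and $\F$ extends to a derived foliation relative to $W=W(k)$ \cite[Cor.~4.3.2, 4.3.3]{toen}. For a general foliation the classes do not vanish, and the problem is to find the power of $p$ that divides them.

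The closest result is due to Fassarella, Mendson, dos Santos and Touzet \cite[Thm.~1.7]{fmst}. For a regular \emph{$p$-closed} foliation on a smooth projective variety over an algebraically closed field, they show that the polynomials of weight $q$ in the Chern classes of the normal bundle lie in $p^{q-d}CH^q(X)$. Without $p$-closedness, their vanishing theorem is in Hodge cohomology, hence again modulo $p$. In codimension zero, Esnault and Shiho \cite{es} show that the Chern classes of a locally free crystal on $X/W_m$ are divisible by $p^m$, and Bhatt \cite{bh2} proves vanishing for perfect crystals on $X/W$.

We lift To\"en's theorem itself to crystalline cohomology, without any extension of $\F$ over $W$. Here a foliation is either a regular foliation or a transversally smooth derived foliation (see \S\ref{sfol}).

\begin{thmi}[Prop.~\ref{pfil} and Thm.~\ref{t1}]
Let $\F$ be a foliation of codimension $d$ on $X$. The $E_\infty$-algebra $C_{cris}(X/W)$ has a canonical multiplicative filtration $N^\bullet_\F$, with $p$ in its first step, having the following properties.
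\begin{enumerate}
\item The quotient $N^0_\F/N^1_\F$ is the foliated de Rham cohomology. If $\F$ is regular, the cone of $p:N^{q-1}_\F\to N^q_\F$ is the $q$-th step of the Hodge filtration of $\F$.
\item For $q>d$, the map $p:N^{q-1}_\F\to N^q_\F$ is an equivalence.
\item For a perfect crystal $E$ along $\F$, the crystalline Chern class $c_i(E)$ lifts canonically to $N^i_\F$.
\end{enumerate}
\end{thmi}

\begin{cori}[Cor.~\ref{cdiv}]
For every polynomial $\phi$ over $W$, homogeneous of weight $q\geq d$,
$$\phi(c_1(E),c_2(E),\dots)\in p^{q-d}H^{2q}_{cris}(X/W).$$
\end{cori}

For instance, the class $c_i$ of any coherent sheaf with a flat connection is divisible by $p^i$, whatever its $p$-curvature. Singular foliations have canonical residues in crystalline cohomology modulo $p^{q-d}$ (Cor.~\ref{cres}). The exponent $q-d$ is optimal for all $p$, $d$ and $q$ (Prop.~\ref{psharp}). One might hope for the same divisibility in the Chow ring, but we show that the theorem of \cite{fmst} fails without $p$-closedness (Prop.~\ref{pchow}).

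If $X$ has a lift over $W$, the natural guess for $N^q_\F$ is the $q$-th power of the ideal of the lifted de Rham complex generated by $p$ and the conormal forms. Gluing different lifts introduces divided powers of $p$. These lower the exponent, and for $p=2$ they leave nothing beyond divisibility by $2$. We avoid the loss by correcting the divided powers with Frobenius. The corrected elements are modelled on known generators of the Nygaard filtration of a prismatic envelope, see \cite[\S3.4]{akn}. The idea of pulling back the universal Chern classes to a crystalline thickening comes from \cite{es,bh2,toen}.

Our results have two limits. To\"en's theorem holds for all derived foliations on all derived schemes, whereas we require transversal smoothness and a smooth variety, as he does in his crystalline corollaries. We also do not determine how much more divisibility comes from an extension of $\F$ over $W_m$, for $1<m<\infty$.\\

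\textbf{Notation and conventions.} The field $k$ is perfect of characteristic $p>0$, and $W_m=W/p^m$. The scheme $X$ is smooth, integral, separated and of finite type over $k$. Filtrations are decreasing and indexed by the integers $q\geq0$. Limits of complexes are homotopy limits, and $\Tot$ denotes totalization. The variable standing for $c_i$ has weight $i$. We write PD for ``divided power'', $x^{[e]}$ for a PD monomial with multi-index $e$, and $\Gamma$ for the PD algebra of a module.

\section{Preliminaries and reminders}

\subsection{Foliations and crystals}\label{sfol}

A \emph{foliation of codimension $d$} on $X$ is an object $\F$ of one of the following two kinds.

A \emph{regular} foliation is a subbundle $D\subset\Omega^1_X$ of rank $d$ with $\dd D\subset D\wedge\Omega^1_X$. Its Hodge filtration $F^q_\F\Omega^\bullet_X$ consists of the powers of the ideal generated by $D$. We put $\Omega^\bullet_\F=\Omega^\bullet_X/F^1_\F$ and $C_{dR}(X/\F)=R\Gamma(X,\Omega^\bullet_\F)$. A \emph{perfect crystal} is a bounded complex of coherent sheaves with flat connections $E\to E\otimes\Omega^1_\F$ and horizontal differentials. Examples are $D$ and the normal bundle $D^\vee$, with their Bott connections.

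A \emph{transversally smooth derived} foliation is a derived foliation relative to $k$, in the sense of \cite[\S2.2]{toen}, whose conormal complex $D$ is a vector bundle of rank $d$. The map $D\to\Omega^1_X$ need not be injective. Crystals and $C_{dR}(X/\F)$ are defined in \cite[\S3.1]{toen}. A crystal is \emph{perfect} if its underlying complex is.

Regular foliations also define derived ones \cite[Cor.~2.3.2]{toen}. We treat them directly, so that the theory of derived foliations is used only in the appendix.

\subsection{Semiperfect covers}\label{scov}

Call a nonempty affine open $\Spec R\subset X$ \emph{small} if it has \'etale coordinates and $D$ is free on it. The perfection $R_\infty$ of $R$ is then a free $R$-module. Put
$$P^m=R_\infty^{\otimes_k(m+1)},\qquad S^m=R_\infty^{\otimes_R(m+1)}.$$
The ring $P^m$ is perfect, and $S^m$ is quasiregular semiperfect. Let $\cS$ be the category of pairs $(\Spec R,[m])$, with morphisms oriented so that $S^m$ is covariant. We denote an object by its ring $S$, and write $P$ and $R$ for the associated rings.

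Let $V_S$ and $V^+_S$ be the conormal modules of $P\to S$ and $P\otimes_kR\to S$. They are finite free, $\LL_{S/k}=V_S[1]$, $\LL_{S/R}=V_S^+[1]$, and there is an exact sequence
$$0\to V_S\to V_S^+\to S\otimes_R\Omega^1_R\to0 .$$

Let $\ZZ^{[m]}$ be the free abelian group on $\{0,\dots,m\}$. The cosimplicial group $\ZZ^{[\bullet]}$ is homotopy equivalent to zero. So is its image under any functor preserving $0$, and so is the termwise tensor product of that image with any cosimplicial module (see \cite[\S2]{bdj}). We have $V^+_{S^m}=S^m\otimes_R\Omega^1_R\otimes\ZZ^{[m]}$. Together with flat descent this gives, for a perfect complex $M$ over $R$,
\begin{equation}\label{edesc}
\Tot\bigl(M\otimes_R\Gamma^b(V^+_{S^\bullet})\bigr)\simeq
\begin{cases}M& b=0,\\ 0& b>0.\end{cases}
\end{equation}

Let $A(S)$ be the completion of $A_{cris}(S)$ for the Nygaard filtration $\varphi^{-1}(p^rA_{cris}(S))$. We use the following facts from \cite[Prop.~8.12, Thm.~8.14]{bms}. The ring $A(S)$ is $p$-torsion-free and $\varphi$ is a lift of Frobenius on it. The quotient $\bar A(S)=A(S)/p$ is the PD envelope of $P\to S$, completed for its PD filtration $F^\bullet$. It is also the Hodge-completed derived de Rham cohomology of $S$. The ideal $F^r$ is the image of the $r$-th Nygaard ideal, and $\gr\bar A(S)=\Gamma_S(V_S)$. Finally,
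$$C_{cris}(X/W)\simeq\lim_{S\in\cS}A(S).$$
Indeed this can be checked modulo $p$ on the graded pieces of the Hodge filtration, where it follows from \eqref{edesc}.

The PD filtration of $A_{cris}(S)/p$ is separated, because this ring is the base change of a PD polynomial algebra over $R$ along the free extension $R^{\otimes(m+1)}\to P^m$. Thus $A_{cris}(S)\cap p^rA(S)=p^rA_{cris}(S)$, and the Nygaard filtration of $A(S)$ is again $\varphi^{-1}(p^rA(S))$.

\subsection{Complete $\delta$-rings}\label{sdelta}

Our $\delta$-rings are $p$-torsion-free $\ZZ_{(p)}$-algebras $A$ with a lift $\varphi$ of Frobenius. Put $\n^r=\varphi^{-1}(p^rA)$. We call $A$ \emph{complete} if $A=\lim_rA/\n^r$. Maps of $\delta$-rings are continuous for this topology. We have $p\in\n^1$, and $pa\in\n^{r+1}$ if and only if $a\in\n^r$. So in a complete $\delta$-ring the ideals $p^jA$ are closed, and $A$ is $p$-adically complete.

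The rings $A(S)$ are complete. If $A$ is complete, so is the ring $A\pd{y}=\prod_eAy^{[e]}$ of PD power series in finitely many variables, with $\varphi(y_i)=y_i^p$. Indeed $(pe)!/e!$ has valuation $|e|$, so
$$\n^r(A\pd{y})=\prod_e\n^{r-|e|}(A)\,y^{[e]} .$$
Here and below, an ideal indexed by an integer $\leq0$ is the unit ideal.

For $x\in\n^1$, define elements of $A[1/p]$ by
$$w_0(x)=x/p,\qquad w_{r+1}(x)=\frac{w_r(x)^p-\varphi(w_r(x))}{p},\qquad \theta_r(x)=p^{p^r}w_r(x).$$
By definition,
\begin{equation}\label{erel}
\theta_r(x)^p=p\,\theta_{r+1}(x)+p^{p^{r+1}}\varphi(w_r(x)).
\end{equation}

\begin{lem}\label{ltheta}
We have $\varphi(w_r(x))\in A$ and $\theta_r(x)\in\n^{p^r}$. All divided powers of $x$ lie in $A$, and $\theta_r(x)$ is congruent modulo $p$ to a unit multiple of $x^{[p^r]}$.
\end{lem}

\textit{Proof.} We have $\varphi(w_0)\in A$. If $b=\varphi(w_r)\in A$, then $\varphi(w_{r+1})=(b^p-\varphi(b))/p\in A$. If $\theta_r\in A$, then $\theta_r^p\equiv\varphi(\theta_r)\equiv0$ modulo $p$. By \eqref{erel}, $\theta_{r+1}$ then lies in $A$ and is congruent to $\theta_r^p/p$. This proves the first assertion.

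Put $g_0=x$ and $g_{r+1}=g_r^p/p$. If $g_r\in\theta_r+pA$, then $g_r^p\in\theta_r^p+p^2A$, so $g_{r+1}\in\theta_{r+1}+pA$. For $j=\sum j_rp^r$ written in base $p$, the element $x^{[j]}$ is a unit multiple of $\prod g_r^{j_r}$. \hfill$\Box$\\

\section{The Nygaard filtration of a pair}

\subsection{Construction}

\begin{df}
An \emph{admissible pair} $(A,I)$ is a complete $\delta$-ring $A$ with an ideal $I$, $p\in I\subset\n^1$, satisfying the following condition. There are a $p$-adically complete subring $A_0\subset A$ and elements $x_1,\dots,x_s\in I$ such that
$$\prod_{e\in\mathbb N^s}A_0/p\longrightarrow A/p,\qquad (a_e)\longmapsto\sum a_ex^{[e]}$$
is bijective, and $I/pA$ consists of the series with zero constant term. A morphism of pairs is a map of $\delta$-rings respecting the ideals.
\end{df}

We do not assume that $\varphi$ preserves $A_0$. Write $e_i=\sum_re_{i,r}p^r$ in base $p$, and put $z_e=\prod_{i,r}\theta_r(x_i)^{e_{i,r}}$. By Lemma \ref{ltheta}, $z_e$ lies in $\n^{|e|}$ and is congruent modulo $p$ to a unit multiple of $x^{[e]}$. In particular the series above converge.

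The map $\prod_eA_0\to A$, $(a_e)\mapsto\sum a_ez_e$, is bijective modulo $p$. Its source and target are $p$-complete and $p$-torsion-free, so it is bijective. We define
$$N^q=N^q(A,I)=\Bigl\{\sum a_ez_e\ :\ a_e\in p^{q-|e|}A_0\text{ for }|e|<q\Bigr\}.$$
Let $\bar I^{[q]}\subset A/p$ be the set of series $\sum_{|e|\geq q}a_ex^{[e]}$.

\begin{prop}\label{ppair}
\begin{enumerate}
\item The $N^q$ form a multiplicative filtration by ideals, with $N^0=A$ and $N^1=I$. For $q\geq1$ we have $N^q\cap pA=pN^{q-1}$ and $N^q/pN^{q-1}=\bar I^{[q]}$.
\item The union $A_I=\bigcup_qp^{-q}N^q$ is a $\delta$-subring of $A[1/p]$. It satisfies $\varphi(A_I)\subset A$ and $N^q=A\cap p^qA_I$.
\item The filtration does not depend on $A_0$ or on the $x_i$, and it is functorial in $(A,I)$.
\end{enumerate}
\end{prop}

\textit{Proof.} Clearly $N^q\subset\n^q$. We will use the following observation.
\begin{quote}
$(*)$ If $y_j\in N^j$ for all $j\geq q$, then $\sum_jy_j\in N^q$.
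\end{quote}
Indeed, for each $e$ the coefficients of $z_e$ in the $y_j$ form a $p$-adically convergent series. The sums of these series define an element of $N^q$, which differs from $\sum_{j<J}y_j$ by an element of $N^J\subset\n^J$.

(1) Only the assertion that the $N^q$ form a multiplicative filtration by ideals cannot be read off from the coefficients. Give $p$ weight $1$ and $\theta_r(x_i)$ weight $p^r$. Let $G^j\subset\n^j$ be the ideal generated by the monomials of weight $j$ in these elements. Let $M^q$ be the set of sums $\sum_{j\geq q}y_j$ with $y_j\in G^j$. The $M^q$ form a multiplicative filtration by ideals, and $N^q\subset M^q$. We prove equality.

Relation \eqref{erel} rewrites a monomial divisible by $\theta_r(x_i)^p$ as an $A$-linear combination of monomials of the same weight with fewer factors $\theta$. Hence $G^q$ is generated by the $p^{q-|e|}z_e$ with $|e|\leq q$. Since $A=A_0+M^1$, we get $M^q\subset N^q+M^{q+1}$. Iterating, every element of $M^q$ is a convergent sum as in $(*)$, and so lies in $N^q$.

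(2) By (1), the union is increasing, it is a ring, and $N^q=A\cap p^qA_I$. The inclusion $N^q\subset\n^q$ gives $\varphi(A_I)\subset A$.

The elements $y\in A_I$ with $y^p-\varphi(y)\in pA_I$ form a subring. This subring contains $A$ and $pA_I$. It also contains each $w_r(x_i)$, because $w_r(x_i)$ and $w_{r+1}(x_i)$ lie in $A_I$. An element of $p^{-q}N^q$ is a finite $A_0$-linear combination of the $z_e/p^{|e|}$, which are monomials in the $w_r(x_i)$, plus an element of $p^{-q}N^{q+1}\subset pA_I$. So the subring is all of $A_I$.

(3) Let $f:(A,I)\to(A',I')$ be a morphism, with arbitrary choices on both sides. Then $f(x_i)/p$ lies in the $\delta$-ring $A'_{I'}$, and therefore so does every $f(w_r(x_i))$. It follows that
$$f(z_e)\in A'\cap p^{|e|}A'_{I'}=N^{|e|}(A',I').$$
By continuity and $(*)$, $f$ respects the filtrations. Taking $f=\mathrm{id}$ gives the independence of choices. \hfill$\Box$\\

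\subsection{Comparison with prismatic cohomology}\label{sprism}

Let $A$ be a $p$-complete $\delta$-ring and $B$ an $A/p$-algebra. The derived prismatic cohomology $\Delta_{B/A}$ of \cite{bs} has a natural Frobenius-equivariant evaluation map to every prism in the prismatic site of $B/A$. Its $p$-completed Frobenius twist $\varphi^*\Delta_{B/A}$ carries a Nygaard filtration $\cN^q(B/A)$, functorial in the pair $(A,B)$. We use three properties, from \cite[\S5.1 and Cor.~5.2.8]{bl}.
\begin{enumerate}
\item[(N1)] On $\cN^q(B/A)$, the relative Frobenius $\varphi^*\Delta_{B/A}\to\Delta_{B/A}$ is canonically divisible by $p^q$.
\item[(N2)] The quotient $\cN^q/\cN^{q+1}$ has a finite filtration with graded pieces $\wedge^j\LL_{B/(A/p)}[-j]$, for $0\leq j\leq q$.
\item[(N3)] The quotient $\cN^0/p$ is the derived de Rham complex of $B$ over $A/p$. For $q\geq1$, the cone of $p:\cN^{q-1}\to\cN^q$ is the $q$-th step of its Hodge filtration.
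\end{enumerate}

For $A=\ZZ_p$ we write $\cN^q(B)$. These are Zariski sheaves on $\FF_p$-algebras. For quasisyntomic $B$, the complex $\cN^0(B)$ is crystalline cohomology \cite[\S4.6]{bl}.

Suppose that $A$ is complete and that a map $B\to A/\n^1$ is given. Composing with $\varphi:A/\n^1\to A/p$ makes $(A,p)$ a prism over $B$. Evaluation then gives a natural map
$$g:\cN^0(B)\longrightarrow A .$$
For $B=S$ and $A=A(S)$, this is the crystalline comparison $\cN^0(S)\simeq A_{cris}(S)$ followed by completion.

\begin{prop}\label{pcomp}
For an admissible pair $(A,I)$, the map $g$ lifts to maps $\cN^q(A/I)\to N^q(A,I)$, naturally in $(A,I)$.
\end{prop}

\textit{Proof.} Put $B=A/I$, and let $\hat A_I$ be the $p$-completion of $A_I$. Since $I\subset pA_I$, the pair $(\hat A_I,p)$ is a prism over $B/A$. Let $\mathrm{ev}:\Delta_{B/A}\to\hat A_I$ be the evaluation map. Frobenius extends to a map of $\delta$-rings $\varphi:\hat A_I\to A$, and the linearization of $\varphi\circ\mathrm{ev}$ is a map
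$$g_A:\varphi^*\Delta_{B/A}\longrightarrow A.$$
By functoriality of evaluation, $g$ is the composite of $\cN^0(B)\to\cN^0(B/A)$ with $g_A$.

The composite of $g_A$ with $A\to\hat A_I$ is the relative Frobenius followed by $\mathrm{ev}$. By (N1), $g_A$ therefore sends $H^0(\cN^q(B/A))$ into the preimage of $p^q\hat A_I$. This preimage is $A\cap p^qA_I=N^q(A,I)$.

It remains to show that $\cN^q(B/A)$ lies in cohomological degrees $\leq0$. Its map to $A$ will then factor through $H^0$, and hence through $N^q(A,I)$, in an essentially unique and thus natural way.

The surjection $A/p\to B$ is a sifted colimit of surjections $\FF_p[a,b]\to\FF_p[a]$, where $a$ and $b$ are finite sets of variables. For these, the Hodge-filtered derived de Rham complex is the PD envelope with its PD filtration \cite[Cor.~3.40]{bh1}. So all steps of the Hodge filtration of $B$ over $A/p$ lie in degrees $\leq0$. By (N3) and $p$-completeness the same holds for $\cN^0(B/A)$, and then for $\cN^q(B/A)$ by induction on $q$. \hfill$\Box$\\

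\section{Foliated crystalline theory}

We fix a foliation $\F$ of codimension $d$ on $X$.

\subsection{Transverse discs}

A foliation need not have a space of leaves, even locally. Over $\bar A(S)$, however, there is a substitute with divided powers.

\begin{df}
A \emph{disc of dimension $d$} over $\bar A(S)$ is a filtered $\bar A(S)$-algebra $B$, with divided powers on $F^1B$, which is isomorphic to $\bar A(S)\pd{u_1,\dots,u_d}$. The latter has its usual divided powers and the filtration $F^r=\prod_eF^{r-|e|}\bar A(S)\,u^{[e]}$. The images of the $u_i$ under such an isomorphism are called \emph{coordinates}.
\end{df}

Elements of $F^1B$ are coordinates exactly when they give a basis of $\gr^1B/V_S$. We write $\Omega^\bullet_B$ for the complex of continuous PD differential forms of $B$ over $\bar A(S)$. The module $\Omega^1_B$ is free on the $\dd u_i$, so
$$\Omega^q_B=0\qquad\text{for }q>d.$$

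\begin{prop}\label{pdisc}
The foliation $\F$ determines discs $B(S)$ of dimension $d$, functorial in $S\in\cS$, with $\gr^1B(S)/V_S=S\otimes_RD$. They have the following properties.
\begin{enumerate}
\item There is a natural equivalence $\lim_SB(S)\simeq C_{dR}(X/\F)$, under which $\bar A(S)\to B(S)$ induces the projection from de Rham cohomology.
\item A perfect crystal $E$ determines perfect complexes $E(S)$ over $B(S)$, compatible with base change in $S$, with natural equivalences $S\otimes^L_{B(S)}E(S)\simeq S\otimes_RE$.
\item If $\F$ is regular, then $\lim_S\Omega^{\geq q}_{B(S)}\simeq R\Gamma(X,F^q_\F\Omega^\bullet_X)$, compatibly for all $q$.
\end{enumerate}
\end{prop}

Assertion (2) rests on the following standard lemma.

\begin{lem}\label{lperf}
Let $B$ be a disc over $\bar A(S)$, and let $M$ be a complete filtered complex of $B$-modules. Suppose that $M_0=\gr^0M$ is perfect over $S$ and that $M_0\otimes_S\gr B\to\gr M$ is an equivalence. Then $M$ is perfect, and $S\otimes_B^LM\simeq M_0$.
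\end{lem}

\textit{Proof.} Let $M_0$ have Tor-amplitude in $[a,b]$. By completeness $F^1M$ lies in degrees $\leq b$, so $H^b(M)\to H^b(M_0)$ is onto. If $a<b$, lift generators of $H^b(M_0)$ to a map $B^n[-b]\to M$. Its cone satisfies the same hypotheses with amplitude $[a,b-1]$, and we conclude by induction. If $a=b$, lift the projective module $H^b(M_0)$ to a finite projective $B$-module $Q$, and choose a map $Q[-b]\to M$ lifting the identification. This map is an equivalence on graded pieces, hence an equivalence. \hfill$\Box$\\

\textit{Proof of Proposition \ref{pdisc}.} We treat regular foliations here, and derived ones in the appendix.

Let $\cP=\cP(S)$ be the PD envelope of $P\otimes_kR\to S$, completed for its PD filtration. It is an algebra over $\bar A(S)$ and over $R$, and $\gr\cP=\Gamma_S(V^+_S)$. Vector fields on $R$ act on $\cP$ as $\bar A(S)$-linear PD derivations. For a coherent sheaf $E$ with a flat connection along $\F$, form the de Rham complex along the leaves
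$$K(E)=E\,\hat\otimes_R\,\cP\otimes_R\Omega^\bullet_\F .$$
We filter it so that $F^j\cP\otimes\Omega^i_\F$ has filtration $i+j$.

The graded pieces of $\cP$ are flat over $R$. Hence $\gr K(E)$ is the tensor product of $E$ with the Koszul complex $\Gamma(V_S^+)\otimes\wedge^\bullet\Omega^1_\F$ of the split surjection $V_S^+\to S\otimes_R\Omega^1_\F$. The kernel $V'$ of this surjection is an extension of $S\otimes_RD$ by $V_S$, and the Koszul complex is a split resolution of $\Gamma_S(V')$. By completeness, $K(E)$ has cohomology only in degree $0$. The module $E(S)=H^0K(E)$ is complete, with
$$\gr E(S)=E\otimes_R\Gamma_S(V').$$

For $E=\OO_X$ we obtain the ring $B(S)$ of elements of $\cP$ killed by the vector fields tangent to $\F$. It contains $\bar A(S)$, and $F^1B(S)$ is stable under divided powers. Choose $u_1,\dots,u_d\in F^1B(S)$ lifting a basis of $S\otimes_RD$. The resulting map $\bar A(S)\pd{u}\to B(S)$ is an isomorphism on graded pieces, so $B(S)$ is a disc.

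For a complex $E$, apply the construction termwise. Lemma \ref{lperf} shows that $E(S)$ is perfect and has the stated reduction. The base change maps are equivalences by Nakayama's lemma. This proves (2).

For (1) and (3), consider the maps of filtered complexes
$$F^q_\F\Omega^\bullet_R\longrightarrow\cP(S)\otimes_RF^q_\F\Omega^\bullet_R\longleftarrow\Omega^{\geq q}_{B(S)} .$$
The $\dd u_i$ are closed and form a basis of $\cP\otimes_RD$. So the $q$-th graded piece of the middle complex is a direct sum of copies of $K(\OO_X)[-q]$, indexed by the products of $q$ distinct forms $\dd u_i$. The right-hand map is therefore a filtered quasi-isomorphism.

By \eqref{edesc} and completeness, $R\simeq\Tot\cP(S^\bullet)$. So the left-hand map becomes a quasi-isomorphism after totalization. Taking the limit over small opens gives (3), and passing to $\gr^0$ gives (1). \hfill$\Box$\\

\subsection{The foliated Nygaard filtration}

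Fix $S\in\cS$. Let $T$ be a finite subset of $F^1B(S)$ containing a system of coordinates $u_1,\dots,u_d$. Define a cosimplicial complete $\delta$-ring by
$$A^m_T=A(S)\pd{y_{t,j}\ :\ t\in T,\ 0\leq j\leq m},$$
with the cosimplicial maps acting on the index $j$. There is a surjection $A^m_T\to B(S)$ sending $y_{t,j}^{[e]}$ to $t^{[e]}$. Let $I^m_T$ be its kernel.

The pair $(A_T^m,I^m_T)$ is admissible. To see this, take $A_0=A(S)\pd{y_{u_1,0},\dots,y_{u_d,0}}$, so that $A_0/p\simeq B(S)$. For each remaining variable $y$, choose $f_y\in A_0$ with the same image in $B(S)$, and put $x_y=y-f_y$. The map $(A_0/p)\pd{x}\to A^m_T/p$ is an isomorphism, because on graded pieces it is an invertible linear change of variables. The projection to $B(S)$ kills all $x^{[e]}$ with $e\neq0$, which identifies its kernel as required.

The sets $T$ form a filtered ordered set. A map $S\to S'$ in $\cS$ carries coordinates to coordinates, so it sends $T$ to a set of the same kind. By Proposition \ref{ppair}(3), the following construction is functorial in $S$.

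\begin{df}
The \emph{foliated Nygaard filtration} is the filtered $E_\infty$-algebra over $W$ given by
$$N^q_\F(S)=\varinjlim_T\,\Tot N^q(A^\bullet_T,I^\bullet_T),\qquad N^q_\F(X)=\lim_{S\in\cS}N^q_\F(S).$$
\end{df}

The inclusions $pN^{q-1}\subset N^q$ give maps $p:N^{q-1}_\F\to N^q_\F$. Their composites with the transition maps are multiplication by $p$.

\begin{prop}\label{pfil}
We have
$$N^0_\F(X)\simeq C_{cris}(X/W),\qquad N^0_\F(X)/N^1_\F(X)\simeq C_{dR}(X/\F).$$
For $q\geq1$, the cone of $p:N^{q-1}_\F(X)\to N^q_\F(X)$ is $\lim_S\Omega^{\geq q}_{B(S)}$. This cone is zero if $q>d$, and it is $R\Gamma(X,F^q_\F\Omega^\bullet_X)$ if $\F$ is regular.
\end{prop}

\textit{Proof.} We compute for fixed $S$ and $T$, using only natural maps. The statement then follows by passing to the colimit and the limit, and applying Proposition \ref{pdisc}.

As a cosimplicial module,
$$A^\bullet_T=\prod_{w\geq0}A(S)\otimes\Gamma^w(\ZZ^T\otimes\ZZ^{[\bullet]}).$$
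The factors with $w>0$ are contractible, so $A(S)\simeq\Tot A_T^\bullet$. The quotient $A^\bullet_T/I_T^\bullet$ is the constant cosimplicial ring $B(S)$. This gives the first two equivalences.

By Proposition \ref{ppair}(1), the cone of $p$ is $\Tot\,(\bar I_T^\bullet)^{[q]}$. We compute it by the method of \cite{bdj}. Let $\Omega^i_m$ be the module of continuous PD $i$-forms of $A^m_T/p$ over $\bar A(S)$, and consider the double complex
$$K^{m,i}=(\bar I^m_T)^{[q-i]}\,\Omega^i_m=(\bar I^m_T)^{[q-i]}\otimes\wedge^i(\ZZ^T\otimes\ZZ^{[m]}).$$
For $i>0$ the cosimplicial module $K^{\bullet,i}$ is contractible. So the total complex of $K$ is quasi-isomorphic to $\Tot\,(\bar I_T^\bullet)^{[q]}$.

Now fix $m$, and write $A^m_T/p=B(S)\pd{x}$ as above. Let $\Omega_x(w)$ be the part of total degree $w$ in $x$ and $\dd x$ of the PD de Rham complex of $\FF_p\langle x\rangle$. Then
$$K^{m,\bullet}=\prod_{w\geq0}\Omega_{B(S)}^{\geq q-w}\otimes\Omega_x(w).$$
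By the PD Poincar\'e lemma, $\Omega_x(w)$ is contractible for $w>0$. Hence the natural projection $K^{m,\bullet}\to\Omega^{\geq q}_{B(S)}$ is a quasi-isomorphism. Its target is constant in $m$, so the total complex of $K$ is also quasi-isomorphic to $\Omega^{\geq q}_{B(S)}$. \hfill$\Box$\\

\section{Characteristic classes}

\subsection{Chern classes in the Nygaard filtration}

Over $\FF_p$, the groups $H^a(BGL_r,\Omega^j)$ are finite, and they vanish for $a\neq j$ (see \cite[Thm.~4.1]{tot} and \cite[Thm.~2.1]{bh2}). By (N2), the complex $R\Gamma(BGL_r,\cN^0/\cN^i)$ has finite cohomology concentrated in degrees $\leq2i-2$. The limit over $r$ lies in the same degrees. Therefore
$$H^{2i}(BGL_\infty,\cN^i)\simeq H^{2i}(BGL_\infty,\cN^0),$$
and the universal crystalline Chern class lifts uniquely to $\cN^i$.

By the group completion theorem, the $K$-theory sheaf and $\ZZ\times BGL_\infty$ have the same cohomology; see \cite[Prop.~4.1.1]{toen} and \cite[\S4.3]{bh2}. This is how the crystalline Chern classes of perfect complexes are defined. It gives in the same way a map of functors on $\FF_p$-algebras, well defined up to homotopy,
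\begin{equation}\label{echern}
c_i:\mathrm{Perf}(B)^{\simeq}\longrightarrow\Omega^\infty\bigl(\cN^i(B)[2i]\bigr),
\end{equation}
which lifts the $i$-th crystalline Chern class.

\subsection{Divisibility of the Chern classes of crystals}

We can now prove the main theorem.

\begin{thm}\label{t1}
Let $\F$ be a foliation on $X$ and $E$ a perfect crystal along $\F$. For every $i>0$, the map $c_i(E):W[-2i]\to C_{cris}(X/W)$ has a canonical factorization
$$W[-2i]\longrightarrow N^i_\F(X)\longrightarrow C_{cris}(X/W).$$
\end{thm}

\textit{Proof.} Apply \eqref{echern} to the complexes $E(S)$ of Proposition \ref{pdisc}. They are compatible with base change, so we obtain a point $c$ of $\Omega^\infty\lim_S\cN^i(B(S))[2i]$.

All the pairs $(A^m_T,I^m_T)$ have quotient $B(S)$. Proposition \ref{pcomp} therefore gives maps $\cN^i(B(S))\to N^i(A^m_T,I^m_T)$, natural in $S$, $T$ and $m$. They assemble to a map
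$$\lim_S\cN^i(B(S))\longrightarrow N^i_\F(X).$$
The image of $c$ is the required lift, provided that it maps to $c_i(E)$ in $N^0_\F(X)$.

To check this, note that $A^m_T/\n^1=A(S)/\n^1=S$. By naturality of $g$, the map $g:\cN^0(B(S))\to A^m_T$ is the composite
$$\cN^0(B(S))\longrightarrow\cN^0(S)\overset{g}{\longrightarrow}A(S)\longrightarrow A^m_T,$$
naturally in $S$, $T$ and $m$. The first arrow sends $c_i(E(S))$ to the Chern class of $S\otimes^L_{B(S)}E(S)\simeq S\otimes_RE$. In the limit over $S$, these classes give $c_i(E)$ under the equivalence $C_{cris}(X/W)\simeq\lim_SA(S)$. \hfill$\Box$\\

Passing to $N^0_\F/N^1_\F$, we recover the vanishing of the Chern classes in foliated de Rham cohomology, as in \cite[Cor.~4.2.3]{toen}. The higher steps of the filtration give more.

\begin{cor}\label{cdiv}
Let $\F$ have codimension $d$. Let $\phi$ be a homogeneous polynomial over $W$, of weight $q\geq d$, in the Chern classes of perfect crystals along $\F$. Then
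$$\phi\in p^{q-d}H^{2q}_{cris}(X/W).$$
In particular, if $X$ is proper of dimension $n$, all Chern numbers of a perfect crystal are divisible by $p^{n-d}$.
\end{cor}

\textit{Proof.} By the theorem and multiplicativity, $\phi$ lifts to $H^{2q}(N^q_\F(X))$. By Proposition \ref{pfil}, the map $p^{q-d}:N^d_\F(X)\to N^q_\F(X)$ is an equivalence. Its composite with the map to $C_{cris}(X/W)$ is $p^{q-d}$ times the natural map. For the last assertion, apply the trace $H^{2n}_{cris}(X/W)\to W$. \hfill$\Box$\\

For residues, let $U\subset X$ be a nonempty open subset with complement $Z$. We write $H^*_{cris,Z}(X/W_m)$ for the cohomology of the fibre of $C_{cris}(X/W)/p^m\to C_{cris}(U/W)/p^m$.

\begin{cor}\label{cres}
Let $\F$ be a foliation of codimension $d$ on $U$. Let $E$ be a perfect complex on $X$ whose restriction to $U$ is given the structure of a perfect crystal along $\F$. For every homogeneous polynomial $\phi$ over $W$ of weight $q>d$, there is a canonical class
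$$\mathrm{Res}_\phi(E)\in H^{2q}_{cris,Z}(X/W_{q-d})$$
whose image in $H^{2q}_{cris}(X/W_{q-d})$ is $\phi(c_1(E),c_2(E),\dots)$.
\end{cor}

\textit{Proof.} Write $C(-)$ for $C_{cris}(-/W)$, and put $m=q-d$. The fibre products
$$M^j=C(X)\times_{C(U)}N^j_\F(U)$$
form a filtered $E_\infty$-algebra. Theorem \ref{t1}, applied on $U$, lifts $c_i(E)$ canonically to $H^{2i}(M^i)$. So $\phi$ lifts canonically to $H^{2q}(M^q)$.

The equivalence $p^m:N^d_\F(U)\simeq N^q_\F(U)$ provides a null-homotopy of the map $N^q_\F(U)\to C(U)/p^m$. This defines a map from $M^q$ to the fibre of $C(X)/p^m\to C(U)/p^m$. The residue is the image of the lifted class. \hfill$\Box$\\

In particular, take for $E$ an integrable coherent subsheaf $D\subset\Omega^1_X$ which is a subbundle of rank $d$ on $U$. We obtain Baum--Bott residues modulo $p^{q-d}$ for every singular foliation. Unlike those of \cite[Cor.~4.3.3]{toen}, they involve no auxiliary structure over $W$.

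\subsection{Optimality}

Our examples are foliations of Riccati type; such foliations on Hirzebruch surfaces are studied in \cite{fmst}. Let $Y$ have a regular foliation with normal bundle $\nu_0$, and let $M$ be a line bundle with a flat connection along it. The connection lifts the foliation to a regular foliation on
$$\rho:X=\PP(\OO\oplus M)\longrightarrow Y.$$
Its normal bundle $\nu$ is an extension of $\rho^*\nu_0$ by the relative tangent bundle $T_\rho$. In the Chow ring, $\tau=c_1(T_\rho)$ satisfies
$$\tau^2=\rho^*c_1(M)^2,\qquad\rho_*\tau=2.$$

We will need one case in particular. Let $L$ be a line bundle with a flat connection on a smooth projective variety $Y'$. Take $Y=Y'\times\PP^1$, foliated by the fibres of the second projection, and $M=L\boxtimes\OO(1)$. The foliation on $X$ has codimension $2$. If $h$ is the class of a point of $\PP^1$, then $c_1(\nu)=\tau+2h$, so $\rho_*c_1(\nu)^3=2(c_1(L)+h)^2$. Pushing forward along $\pi:X\to Y'$ gives
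\begin{equation}\label{epush}
\pi_*\,c_1(\nu)^3=4\,c_1(L)\qquad\text{in }CH^1(Y').
\end{equation}

\begin{prop}\label{psharp}
For all $p$, all $d\geq0$ and all $q>d$, the exponent $q-d$ in Corollary \ref{cdiv} is optimal, already for vector bundles and regular foliations on smooth projective varieties. For odd $p$ it is attained by normal bundles whenever $d\geq1$ and $q-d$ is even, and also for $(d,q)=(2,3)$.
\end{prop}

\textit{Proof.} Put $m=q-d$. We use that the $p$-th power of a line bundle has a canonical flat connection.

Foliate $\PP^d\times\PP^m$ by the fibres of the first projection. The bundle $E=\OO(1,0)^{\oplus d}\oplus\OO(0,p)^{\oplus m}$ is a crystal, and $c_q(E)$ has degree $p^m$.

For normal bundles, take $Y=\PP^m\times(\PP^1)^{d-1}$ with leaves the copies of $\PP^m$, and let $M$ be the pull-back of $\OO_{\PP^m}(p)$. The foliation on $X$ has codimension $d$. For even $m$, the class $c_d(\nu)c_1(\nu)^m$ has degree $2^dp^m$. Finally, \eqref{epush} with $Y'=\PP^1$ and $L=\OO(p)$ gives a class $c_1(\nu)^3$ of degree $4p$. \hfill$\Box$\\

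These examples also show that the exact vanishing in \cite[Cor.~4.3.2]{toen} needs a hypothesis. The next result shows that Corollary \ref{cdiv} does not come from a divisibility of cycles.

\begin{prop}\label{pchow}
Let $k$ be algebraically closed and $p$ odd. There is a smooth projective variety $X$ with a regular foliation of codimension $2$ whose normal bundle satisfies $c_1(\nu)^3\notin p\,CH^3(X)$.
\end{prop}

\textit{Proof.} By \eqref{epush}, it is enough to find a smooth projective $Y'$ with a line bundle $L\notin p\Pic(Y')$ that has a flat connection.

On a smooth variety there is an exact sequence of \'etale sheaves \cite[III.4.14]{milne}
$$0\longrightarrow\OO^\times/\OO^{\times p}\xrightarrow{\ \dd\log\ }\Omega^1_{cl}\xrightarrow{\ C-1\ }\Omega^1\longrightarrow0,$$
where $C$ is the Cartier operator. Let $\partial$ be its connecting map. There is also an exact sequence
$$0\longrightarrow\Pic/p\longrightarrow H^1(\OO^\times/\OO^{\times p})\longrightarrow H^2(\mathbb G_m).$$

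Let $\Sigma$ be a smooth projective surface with a global $1$-form that is not closed \cite{mum}. On global sections, $C-1$ is the difference of a $p^{-1}$-linear map and a linear map, and its source has smaller dimension than its target. So it is not surjective, and we can choose $\omega\in H^0(\Sigma,\Omega^1)$ outside its image.

The image of $\partial\omega$ in $H^2(\Sigma,\mathbb G_m)$ is the class of an Azumaya algebra \cite[IV.2.16]{milne}. It becomes zero on the corresponding Severi--Brauer scheme $f:Y'\to\Sigma$. Thus $\partial f^*\omega$ is the class of a line bundle $L$ on $Y'$.

The map $f^*$ is bijective on global $1$-forms and on global closed $1$-forms, and it commutes with $C$. Hence $\partial f^*\omega\neq0$, that is, $L\notin p\Pic(Y')$. On the other hand, the class of $L$ maps to zero in $H^1(Y',\Omega^1_{cl})$. This says exactly that $L$ has a flat connection. \hfill$\Box$\\

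\appendix

\section{Transverse discs of a derived foliation}

We prove Proposition \ref{pdisc} for a transversally smooth derived foliation. We reverse the sign of the weights in \cite{toen}, and put $\Lambda=\ZZ_{(p)}$.

We first recall the formalism of \cite[\S\S2.1, 2.2, 3.1]{toen} and \cite{mrt}. The representations of a certain group stack $\cH$ are the graded mixed complexes. For such a complex $M=\bigoplus_{w\geq0}M_w$, the cohomology $|M|=R\Gamma(B\cH,M)$ has a complete filtration with
$$F^w|M|=R\mathrm{Hom}(\Lambda(w)[2w],M),\qquad\gr^w|M|=M_w[-2w].$$
Here $\Lambda(w)$ has weight $w$ and trivial mixed structure. This construction is lax symmetric monoidal.

The pull-back $\F_S$ of $\F$ to $\Spec S$ is an $\cH$-equivariant simplicial commutative ring $DR(\F_S)$ under the de Rham algebra $DR(S)$. Its underlying graded ring is $\LSym_S(\LL_{\F_S}[1])$, and $\LL_{\F_S}$ is the cone of $S\otimes_RD\to\LL_{S/k}$.

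Since $\LL_{S/k}=V_S[1]$, we have $\LL_{\F_S}=V'[1]$, where $V'$ is an extension of $S\otimes_RD$ by $V_S$. The part of weight $w$ of $DR(\F_S)$ is then $\LSym^w(V'[2])=\Gamma^w(V')[2w]$. Thus
$$B(S):=|DR(\F_S)|$$
is an ordinary complete filtered ring, with $\gr B(S)=\Gamma_S(V')$.

\medskip

\emph{Divided powers.} Let $M$ be any equivariant simplicial commutative ring such that $M_w[-2w]$ is discrete for all $w$. An element $x\in F^1|M|$ is a homotopy class of equivariant maps $\Lambda(1)[2]\to M$. It extends to a map of equivariant rings $\LSym(\Lambda(1)[2])\to M$. The source has trivial mixed structure, and its cohomology is $\Lambda\pd{x}$. Define $\gamma_j(x)\in F^j|M|$ to be the image of $x^{[j]}$. These operations are natural in $M$ and satisfy $j!\,\gamma_j(x)=x^j$.

Choose $v_1,\dots,v_n\in F^1B(S)$ lifting a basis of $V'$. Any family $(a_\alpha)$ of elements of $B(S)$ gives, together with the $v_i$, a map
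$$G=\LSym\Bigl(\bigoplus_\alpha\Lambda\ \oplus\ \Lambda(1)[2]^{\oplus n}\Bigr)\longrightarrow DR(\F_S).$$
On weight one it sends the generators to the chosen basis. So the products $\prod\gamma_{e_i}(v_i)$ lift the standard basis of $\Gamma_S(V')$. Taking for $(a_\alpha)$ all elements of $B(S)$, the map
$$|G|=\Lambda[a_\alpha]\pd{v}\longrightarrow B(S)$$
is therefore surjective on each $F^r$.

The source is torsion-free, so its operations $\gamma_j$ are $x\mapsto x^j/j!$. They satisfy the PD axioms and send $F^r$ into $F^{rj}$. By naturality the same holds in $B(S)$.

The same argument applies to $|DR(S)|$. This is a $P$-algebra, since $\LL_{P/k}=0$. The universal property of the PD envelope gives a PD map $\bar A(S)\to|DR(S)|$, which is an isomorphism on graded pieces. It is the usual comparison map, as both are induced from the torsion-free universal case $\Lambda[x]\to\Lambda$. We thus obtain a natural PD map $\bar A(S)\to B(S)$. Lifting a basis of $S\otimes_RD$ gives a map $\bar A(S)\pd{u}\to B(S)$ which is an isomorphism on graded pieces. So $B(S)$ is a disc.

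\medskip

\emph{Descent.} There is a triangle $S\otimes_R\LL_\F\to\LL_{\F_S}\to V_S^+[1]$. Hence $\wedge^w\LL_{\F_S}$ has a finite filtration with graded pieces $\wedge^{w-b}\LL_\F\otimes_R\Gamma^b(V_S^+)[b]$. The complexes $\wedge^{w-b}\LL_\F$ are perfect. By \eqref{edesc}, the map $C_{dR}(\Spec R/\F)\to\Tot B(S^\bullet)$ is an equivalence on graded pieces, hence an equivalence. Taking the limit over small opens gives assertion (1).

\medskip

\emph{Crystals.} The pull-back of a perfect crystal $E$ is an equivariant $DR(\F_S)$-module $E_S$. By definition its underlying graded module is induced from $S\otimes_RE$, placed in weight $0$. So $E(S):=|E_S|$ is a complete filtered $B(S)$-module, with
$$\gr E(S)=(S\otimes_RE)\otimes_S\gr B(S).$$
Lemma \ref{lperf} and Nakayama's lemma give assertion (2). \hfill$\Box$

\end{document}
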